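\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\XS}{X_\Gamma^\Sigma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of mixed mock modularity]{A short proof of the mixed mock modularity of special divisors}
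\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engel, Greer and Tayou showed that, on a toroidal compactification of an orthogonal Shimura variety, the closures of the special divisors are the coefficients of a mixed mock modular form with an explicit completion. We give a short proof. Every rational homology class of degree two has a representative that meets the boundary only in certain homogeneous discs. On such a cycle, the theorem follows from Stokes' theorem and Poisson summation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an even lattice $(L,\cdot)$ of signature $(2,n)$, $n\geq 1$, and put $Q(\lambda)=\frac12\lambda\cdot\lambda$. Let $\bD$ be one of the two components of
\[\{\C\Omega\in\mathbb P(L_\C)\mid \Omega\cdot\Omega=0,\ \Omega\cdot\overline\Omega>0\},\]
and let $\Gamma\subset O(L)$ be a subgroup of finite index that preserves $\bD$ and fixes $L^\vee/L$ pointwise. The orthogonal Shimura variety $X_\Gamma=\Gamma\backslash\bD$ carries the Hodge bundle $\cL$, with fiber $\C\Omega$. It also carries the \emph{special divisors}
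\[Z^o(\beta,m)=\sum_{\lambda\in L_{\beta,m}}\lambda^\perp \bmod\Gamma,\qquad L_{\beta,m}=\{0\neq\lambda\in\beta+L\mid Q(\lambda)=-m\},\]
indexed by $\beta\in L^\vee/L$ and $m\in -Q(\beta)+\Z$, which are empty unless $m>0$. Extending work of Hirzebruch and Zagier \cite{HZ}, Kudla and Millson \cite{KM} showed that their cohomology classes are the coefficients of a modular form of weight $1+\frac n2$. Borcherds \cite{Bo99} obtained the analogous statement in the Picard group.

Now let $\XS$ be the toroidal compactification \cite{AMRT} given by a simplicial admissible fan $\Sigma$. It need not be smooth or projective. Write $Z(\beta,m)$ for the closure of $Z^o(\beta,m)$, except that $[Z(0,0)]:=-c_1(\cL)$, where $\cL$ is extended canonically. The series
\[\Phi=\sum_{\beta\in L^\vee/L}\ \sum_{m\in -Q(\beta)+\Z}[Z(\beta,m)]\otimes\fe_\beta\,q^m\]
has coefficients in $H^2(\XS,\Q)\otimes\C[L^\vee/L]$, and in general it is no longer modular. Our purpose is to give a short proof of the following theorem of Engel, Greer and Tayou.

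\begin{theorem}[{\cite[Theorem 1.1]{EGT}}]\label{t:main}
The series $\Phi$ is mixed mock modular of weight $1+\frac n2$ for the conjugate Weil representation $\overline\rho_L$.
\end{theorem}

The precise version involves the boundary divisors, which are of two kinds.
\begin{itemize}
\item A \emph{Type II} divisor $\Delta_J$ comes from a primitive isotropic plane $J\subset L$. We put $M=J^\perp/J$.
\item A \emph{Type III} divisor $\Delta_{I,c}$ comes from a primitive isotropic line $I\subset L$ and a primitive vector $c$ of $K=I^\perp/I$ that spans a ray of $\Sigma$ and has $N=Q(c)>0$.
\end{itemize}
The lattices $M$ and $c^\perp\subset K$ are negative definite, with theta series $\Theta_M$ and $\Theta_{c^\perp}$. Each boundary divisor is counted with multiplicity equal to its cusp width, which is $1$ for the full stable orthogonal group; see Remark \ref{r:neat}. Let $E_2=1-24\sum_{k\geq1}\sigma_1(k)q^k$, and let $F_N^+$ be the mock modular form of weight $\frac32$ recalled in Section \ref{s:mock}.

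\begin{theorem}[{\cite[Theorem 1.2]{EGT}}]\label{t:precise}
With both sums taken over $\Gamma$-orbits,
\[\Phi-\frac12\sum_{(I,c)}\uparrow_{c^\perp\oplus\Z c}^L(\Theta_{c^\perp}\otimes F_N^+)\otimes\Delta_{I,c}+\frac1{12}\sum_J E_2\cdot\uparrow_M^L(\Theta_M)\otimes\Delta_J\]
is a weakly holomorphic modular form of weight $1+\frac n2$ for $\overline\rho_L$.
\end{theorem}

As in \cite{EGT}, one can pass to the Picard group in higher rank.

\begin{corollary}\label{c:pic}
If $n\geq3$, or if $n=2$ and $L$ has Witt index $1$, then both theorems hold with coefficients in $\Pic(\XS)_\Q$.
\end{corollary}

\subsection{Strategy of the proof}
We pair $\Phi$ with a class $\alpha\in H_2(\XS,\Q)$. Modulo chains in $X_\Gamma$, such a class is determined by its intersection numbers with the boundary divisors. We are therefore free to decide where and how $\alpha$ crosses each of them. We make it cross at a very general point, along a disc whose lift to $\bD$ is part of an orbit of the affine group of the line. The resulting cycle avoids all deeper boundary strata, so the fan matters only through its rays.

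We then integrate the Kudla--Millson theta form over this cycle, truncated at height $T$. The integral is modular for every $T$. By Stokes' theorem, its Fourier coefficients are the numbers $\alpha\cdot[Z(\beta,m)]$ plus boundary terms. Along our discs every theta series is a Riemann sum, and a single lemma (Lemma \ref{l:poisson}) controls both sides as $T\to\infty$, in Types II and III alike. The two correction terms in Theorem \ref{t:precise} come from a Gaussian integral over $I_\R$ and one over $J_\R$.

Besides the local structure of $\XS$ and the existence of $F_N$, the only input is the transformation law of Siegel theta functions. The modularity theorems of \cite{KM,Bo99} are not used.

\subsection{Comparison with earlier work}
The survey \cite{GT} lists three approaches to modularity for divisors on $\XS$. Bruinier and Zemel \cite{BZ} determine the boundary behavior of regularized theta lifts, and conclude with Borcherds products and Serre duality when $n$ exceeds the Witt index. Engel, Greer and Tayou \cite{EGT} prove that $H_2(\XS,\Q)$ is spanned by interior classes and toric boundary curves. They apply \cite{KM} to the former. For the latter they compute intersection numbers and complete the resulting indefinite theta series, with a further limiting argument for isotropic rays. None of these steps is needed here.

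The third approach, due to Garc\'ia \cite{Ga}, is the closest to ours. He integrates the Kudla--Millson form over an algebraic curve and obtains the non-holomorphic terms as residues of Green functions. We follow this plan, which for modular curves goes back to Funke \cite{Fu}, and our Theorem \ref{t:completion} is the counterpart of \cite[Theorem 1.2]{Ga}. An algebraic curve can approach the boundary in an arbitrary way. Garc\'ia therefore uses Schmid's nilpotent orbit and $\mathrm{SL}_2$-orbit theorems to compare it with a model, and must estimate the error, both for the theta form and for the Green functions.

What we add is the observation that a topological cycle can be made \emph{equal} to the model near the boundary (Proposition \ref{p:cycle}). This removes the degeneration theory and the comparison estimates. On the model itself we need only leading terms. We never estimate a derivative of a Green function, and the cancellation that makes the theta integral converge follows from the argument without being computed.

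The Green functions we use are Kudla's \cite{Ku}. Their boundary behavior was studied by Berndt and K\"uhn \cite{BK} in signature $(2,2)$ and by Howard \cite{Ho} for unitary groups. Non-algebraic cycles adapted to the boundary also appear in Funke and Millson's proof of the Hirzebruch--Zagier theorem \cite{FM}, where it is the special cycles that are modified.

\subsection{Organization of the paper}
Section 2 collects what we need about modular forms and the Kudla--Millson series. Section 3 constructs the discs and derives an intersection formula from Stokes' theorem. Section 4 contains the asymptotics along a disc, and Section 5 deduces the results stated above.

\section{Vector-valued modular forms and theta series}

This section fixes the notation for mixed mock modular forms, and recalls the Kudla--Millson series and Kudla's Green functions. Throughout, $\tau=x+iy\in\bH$ and $q^m=e^{2\pi im\tau}$.

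\subsection{Weil representation}
For an even lattice $\Lambda$, let $\rho_\Lambda$ be the Weil representation of $\mathrm{Mp}_2(\Z)$ on $\C[\Lambda^\vee/\Lambda]$, as in \cite[\S4]{Bo98}. We write $\fe_\mu$ for the basis vector given by the class of $\mu\in\Lambda^\vee$. If $\Lambda$ is negative definite, then $\Theta_\Lambda=\sum_{\mu\in\Lambda^\vee}q^{-Q(\mu)}\fe_\mu$ is a holomorphic modular form of weight $\frac12\operatorname{rk}\Lambda$ for $\overline\rho_\Lambda$.

We use two standard intertwining operators. If $\Lambda_1\subset\Lambda$ has finite index, then $\uparrow_{\Lambda_1}^\Lambda$ sends $\fe_\mu$ to $\fe_\mu$ when $\mu\in\Lambda^\vee$, and to $0$ otherwise. If $E\subset L$ is a primitive isotropic sublattice and $\beta\in L^\vee/L$, let $\beta_E$ be the image of $(\beta+L)\cap E_\R^\perp$ in $(E^\perp/E)_\R$. It is either empty or a coset of $E^\perp/E$ in its dual, and
\[\uparrow_{E^\perp/E}^L\fe_\gamma=\sum_{\beta\,:\,\beta_E=\gamma}\fe_\beta.\]
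In Theorem \ref{t:precise}, $\uparrow_{c^\perp\oplus\Z c}^L$ is the composite $\uparrow_K^L\circ\uparrow_{c^\perp\oplus\Z c}^K$.

\subsection{Mixed mock modular forms}\label{s:mock}
A weak harmonic Maass form $g$ is the sum of a holomorphic part $g^+$ and a non-holomorphic part $g^-$ \cite[\S3]{BF}. A \emph{mixed mock modular form} of weight $k$ is a finite sum of functions $\uparrow(f\otimes g^+)$. Here $f$ is a weakly holomorphic modular form, $g$ is a weak harmonic Maass form (possibly $1$), their weights add up to $k$, and $\uparrow$ is a composite of the operators above.

Two harmonic forms occur. The first is $E_2^*=E_2-\frac3{\pi y}$, of weight $2$. The second is any form $F_N$ of weight $\frac32$ for $\overline\rho_{\Z c}$, where $Q(c)=N$, with
\begin{equation}\label{e:FN}
F_N^-=\frac{\sqrt N}{2\pi}\sum_{k\in\Z}\left(\int_y^\infty e^{-\pi uk^2/N}\,\frac{du}{u^{3/2}}\right)q^{-k^2/4N}\,\fe_{kc/2N}.
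\end{equation}
Equivalently, its shadow $2iy^{3/2}\,\overline{\partial_{\bar\tau}F_N}$ is the unary theta series $-\frac{\sqrt N}{2\pi}\sum_kq^{k^2/4N}\fe_{kc/2N}$.\footnote{Formula \eqref{e:FN} is the non-holomorphic part displayed in \cite[\S2.3]{EGT} and used in the proofs there. The constant printed there for the shadow differs from ours by a factor of $4$.} Such a form exists because the shadow map is surjective \cite[Theorem 3.7]{BF}. In \cite{EGT} it is chosen, using \cite{BS}, so that $F_N^+$ has rational coefficients. Our proof applies to every choice.

\subsection{The Kudla--Millson series}
For $\lambda\in L_\R$ and $z=\C\Omega\in\bD$, put
\[R(\lambda,z)=\frac{4\,|\lambda\cdot\Omega|^2}{\Omega\cdot\overline\Omega}.\]
The quadratic form $R(\lambda,z)-2Q(\lambda)$ is positive definite: it is the Siegel majorant at $z$. Let $d^c=\frac1{4\pi i}(\partial-\overline\partial)$, and let $\omega=-dd^c\log(\Omega\cdot\overline\Omega)$ be the Chern form of $\cL$. The function $\Ein(a)=\int_0^a(1-e^{-u})\frac{du}u$ is entire, so
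\[\varphi(\lambda)=dd^c\Ein\big(\pi R(\lambda,\cdot)\big)-\omega\]
is a smooth $2$-form on $\bD$. It satisfies $g^*\varphi(g\lambda)=\varphi(\lambda)$ for every isometry $g$ of $L_\R$ that preserves $\bD$. The \emph{Kudla--Millson series} is
\[\theta(\tau)=\sum_{\lambda\in L^\vee}\varphi(\sqrt y\,\lambda)\,q^{-Q(\lambda)}\fe_\lambda=\sum_{\beta,m}\theta_{\beta,m}(y)\,q^m\fe_\beta.\]
The next fact is due to Kudla and Millson. We include the verification to fix the constants.

\begin{proposition}\label{p:theta}
At each $z\in\bD$, the form $\varphi(\lambda)$ is a polynomial in $\lambda$ times $e^{-\pi R(\lambda,z)}$. The series $\theta(\tau)$ is a smooth $\Gamma$-invariant $2$-form on $\bD$, and it transforms in $\tau$ with weight $1+\frac n2$ for $\overline\rho_L$.
\end{proposition}

\begin{proof}
Where $R\neq0$ we have $dd^c\log R=\omega$, and hence
\[\varphi(\lambda)=e^{-\pi R}\Big(\frac i2\,\frac{\partial R\wedge\overline\partial R}R-\omega\Big).\]
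Choose an orthogonal basis $e_1,e_2,f_1,\dots,f_n$ of $L_\R$ with $e_j\cdot e_j=1$, $f_j\cdot f_j=-1$ and $z=\C(e_1+ie_2)$. Use the local coordinates $\zeta$ given by $\Omega=e_1+ie_2+\sum\zeta_jf_j+\frac14(\sum\zeta_j^2)(e_1-ie_2)$. Then $\Omega\cdot\overline\Omega=2-|\zeta|^2+O(|\zeta|^4)$. With $\lambda_j=\lambda\cdot f_j$, we find at $z$
\[\varphi(\sqrt y\,\lambda)=iy\,e^{-\pi yR(\lambda,z)}\sum_{j,k}\Big(\lambda_j\lambda_k-\frac{\delta_{jk}}{4\pi y}\Big)d\zeta_j\wedge d\overline\zeta_k,\]
for all $\lambda$ by continuity. So each coefficient of $\theta$ at $z$ is $iy$ times the Siegel theta function of the lattice $(L,-Q)$ attached to a polynomial $\lambda_j\lambda_k$ of degree $(2,0)$. By \cite[Theorem 4.1]{Bo98}, such a function transforms for $\overline\rho_L$ with holomorphic weight $\frac n2+2$ and antiholomorphic weight $1$. The factor $y$ lowers both weights by $1$.
\end{proof}

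Kudla's Green function \cite{Ku} is
\[\Xi_{\beta,m}(y,z)=\sum_{\lambda\in L_{\beta,m}}\int_y^\infty e^{-\pi uR(\lambda,z)}\,\frac{du}u.\]
On $L_{\beta,m}$ the majorant equals $R+2m$. So, once finitely many terms are omitted, the sum converges with all derivatives near any point of $\bD$. Each term equals $\Ein(\pi yR)-\log R$ up to a constant. Therefore $\Xi_{\beta,m}+\log|f|^2$ is smooth for a local equation $f$ of $Z^o(\beta,m)$, and away from this divisor
\begin{equation}\label{e:green}
\theta_{\beta,m}=dd^c\,\Xi_{\beta,m}\quad\text{if }(\beta,m)\neq(0,0),\qquad\theta_{0,0}=dd^c\,\Xi_{0,0}-\omega.
\end{equation}

\section{Discs at the toroidal boundary}

Here we attach one disc to each boundary divisor, and show that these discs account for all of $H_2(\XS,\Q)$ modulo the interior. The outcome is the intersection formula of Proposition \ref{p:stokes}.

\subsection{Toroidal compactification}
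Let $I=\Z\delta$ be a primitive isotropic line. Choose a \emph{real} isotropic vector $\delta'\in L_\R$ with $\delta\cdot\delta'=1$, and identify $K_\R$ with $\{\delta,\delta'\}^\perp$. The map
\[z\mapsto\Omega(z)=\delta'+z-Q(z)\delta\]
identifies $K_\R+iC_K$ with $\bD$, where $C_K$ is a component of the positive cone. We have $\Omega(z)\cdot\overline{\Omega(z)}=4Q(\im z)$. The translations contained in $\Gamma$ form a sublattice $U_I\subset K$ of finite index.

Every boundary divisor $\Delta$ arises from some $I$ and a primitive $c\in K\cap\overline{C_K}$ spanning a ray of $\Sigma$. For $\Delta_J$, one takes $I\subset J$ and $\Z c=J/I$. The \emph{width} of $\Delta$ is the least $h>0$ with $hc\in U_I$, and our convention is that $\Delta=h\,\Delta^{\rm red}$.

\begin{remark}\label{r:neat}
When $\Gamma$ has torsion, multiplicities of divisors are measured in the orbifold charts. Widths are not displayed in \cite{EGT}, where the intersection numbers are computed on the torus $K\otimes\C^*$, that is, with $h=1$. They are forced by pullback to subgroups of $\Gamma$; see Remark \ref{r:example}.

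Let $\Gamma'\subset\Gamma$ be a neat normal subgroup of finite index. Then $\XS$ is the quotient of $X_{\Gamma'}^\Sigma$ by a finite group, so pullback is injective on rational cohomology. The ramification index along a boundary divisor is the ratio of the widths, so pullback takes the series of Theorem \ref{t:precise} for $\Gamma$ to the series for $\Gamma'$. \emph{We therefore assume from now on that $\Gamma$ is neat.}
\end{remark}

We need the following parts of the construction of $\XS$ and of the extension of $\cL$ \cite[Chapter III]{AMRT}, \cite[\S3]{Mu}.
\begin{enumerate}
\item The space $\XS$ is compact and has only finite quotient singularities.
\item The ray through $c$ defines a smooth partial compactification of the torus $K_\C/U_I$, which adds the divisor $K_\C/(U_I+\C c)$. Suppose that $z+itc\in\bD$ for large $t$. Near the point $\lim_{t\to\infty}(z+itc)$, this partial compactification is a chart of $\XS$, in which the boundary consists of the added divisor $\Delta^{\rm red}$ alone.
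\item The section $\Omega$ generates $\cL$ on this chart.
\end{enumerate}

\subsection{Model discs}
Fix $\Delta$, with data $I,c,h$ as above. In Type III put $z_0=0$. In Type II put $z_0=ic'$, where $c'\in K_\R$ is isotropic and $c\cdot c'=1$. For $w=s+it\in\bH$, let $z(w)=z_0+wc$. Then
\begin{equation}\label{e:period}
\begin{aligned}
\Omega(z(w))&=\delta'+wc-Nw^2\delta,& Q(\im z(w))&=Nt^2&&\text{(Type III)},\\
\Omega(z(w))&=\delta'+ic'+w(c-i\delta),& Q(\im z(w))&=t&&\text{(Type II)}.
\end{aligned}
\end{equation}

\begin{definition}
For $T\geq1$, the \emph{model disc} $D_{\Delta,T}$ is the holomorphic map from the disc of radius $e^{-2\pi T/h}$ to $\XS$ that extends $e^{2\pi iw/h}\mapsto z(w)$.
\end{definition}

Since $hc$ is primitive in $U_I$, property (2) shows that $D_{\Delta,T}$ lies in the smooth locus and meets the boundary only at its center, where it is transverse to $\Delta^{\rm red}$.

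\begin{lemma}\label{l:generic}
We can choose $\delta'$ so that the center of the model disc lies on no $Z(\beta,m)$ with $m>0$. Then $w\mapsto\lambda\cdot\Omega(z(w))$ does not vanish identically for any $0\neq\lambda\in L^\vee$.
\end{lemma}

\begin{proof}
Replacing $\delta'$ by $\Omega(v)$, with $v\in K_\R$, moves the center to the class of $z_0+v$ in $K_\C/(U_I+\C c)$. The divisor $Z(\beta,m)$ has no boundary component. So the $v$ for which it contains the center are locally the real zeros of a non-zero holomorphic function, and they form a null set. A countable union of null sets cannot cover $K_\R$.

If $\lambda\cdot\Omega(z(w))$ vanished identically, the punctured disc would lie in some $Z^o(\beta,m)$, and its center would lie in $Z(\beta,m)$.
\end{proof}

We fix such a $\delta'$ for each $\Delta$.

\subsection{Representing homology classes}

\begin{proposition}\label{p:cycle}
Let $\alpha\in H_2(\XS,\Q)$ and $a_\Delta=\alpha\cdot\Delta^{\rm red}$. There is a smooth rational $2$-chain $A_1$ in $X_\Gamma$ such that $A_1+\sum_\Delta a_\Delta D_{\Delta,1}$ is a cycle representing $\alpha$.
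\end{proposition}

\begin{proof}
By (1), $\XS$ is a compact oriented rational homology manifold, so duality gives
\[H^2(\XS,X_\Gamma;\Q)\simeq H_{2n-2}(\XS\setminus X_\Gamma,\Q)=\bigoplus_\Delta\Q\,[\Delta^{\rm red}].\]
Thus an element of $H_2(\XS,X_\Gamma;\Q)$ is determined by its intersection numbers with the $\Delta^{\rm red}$. These agree for $\alpha$ and $\sum a_\Delta D_{\Delta,1}$, so the two differ by a boundary and a chain $A_1$ in $X_\Gamma$. As $X_\Gamma$ is a manifold and $\partial A_1$ is smooth, $A_1$ can be taken smooth.
\end{proof}

For $T\geq1$, let $A_T$ be obtained from $A_1$ by adding the annuli $1\leq t\leq T$ of the model discs, with multiplicities $a_\Delta$. Then $A_T+\sum a_\Delta D_{\Delta,T}$ also represents $\alpha$.

\subsection{Intersection formula}
Fix $\beta$, $m$ and $y$. Along the model disc of $\Delta$, put
\[\psi_\Delta(w)=\Xi_{\beta,m}(y,z(w))+\begin{cases}\log\big(4Q(\im z(w))\big)&\text{if }(\beta,m)=(0,0),\\0&\text{otherwise.}\end{cases}\]
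By Lemma \ref{l:generic}, this function is smooth for large $t$. Define
\[\Psi(t)=\frac1{4\pi}\sum_\Delta a_\Delta\int_0^{h}\psi_\Delta(s+it)\,ds,\]
where $h$ is the width of $\Delta$.

\begin{proposition}\label{p:stokes}
For all large $T$,
\[\int_{A_T}\theta_{\beta,m}(y)=\alpha\cdot[Z(\beta,m)]+\Psi'(T).\]
\end{proposition}

\begin{proof}
On the smooth locus of $\XS$, let $\cM=\mathcal O(Z(\beta,m))$ if $(\beta,m)\neq(0,0)$, and let $\cM=\cL^{-1}$ otherwise. Over $X_\Gamma$ we give $\cM$ a smooth metric. In the first case it is defined by $\|1\|^2=e^{-\Xi_{\beta,m}}$, and in the second by $\|\Omega^{-1}\|^2=e^{-\Xi_{0,0}}/(\Omega\cdot\overline\Omega)$. By \eqref{e:green}, its Chern form is $\theta_{\beta,m}$. For large $T$, the section $1$, respectively $\Omega^{-1}$, generates $\cM$ on all of $D_{\Delta,T}$, by Lemma \ref{l:generic} and property (3). Its squared norm is $e^{-\psi_\Delta}$.

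Choose a second metric $\|\cdot\|_0$, smooth on the whole smooth locus, with Chern form $\eta$. Write $\|\cdot\|^2=e^{-\sigma}\|\cdot\|_0^2$. Then $\eta=\theta_{\beta,m}-dd^c\sigma$ on $X_\Gamma$. On $D_{\Delta,T}$, the function $\psi_\Delta-\sigma$ is smooth across the center and $\eta=dd^c(\psi_\Delta-\sigma)$. Since $\partial A_T=-\sum a_\Delta\partial D_{\Delta,T}$, the terms involving $\sigma$ cancel in Stokes' theorem:
\begin{align*}
\alpha\cdot[Z(\beta,m)]&=\int_{A_T}\eta+\sum_\Delta a_\Delta\int_{D_{\Delta,T}}\eta\\
&=\int_{A_T}\theta_{\beta,m}+\sum_\Delta a_\Delta\int_{\partial D_{\Delta,T}}d^c\psi_\Delta.
\end{align*}
Finally, $d^c\psi=\frac1{4\pi}(\partial_s\psi\,dt-\partial_t\psi\,ds)$, and $\partial D_{\Delta,T}$ is the segment $t=T$, with $s$ running from $0$ to $h$. So the last sum is $-\Psi'(T)$.
\end{proof}

\section{Asymptotics along a model disc}

We now determine how the two sides of Proposition \ref{p:stokes} behave for large $T$. Both answers come from the same lattice sum estimate. The divisor $\Delta$ is fixed throughout, and $0\leq s\leq h$, $t\geq1$.

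\subsection{Homogeneity}
In Type III put $E=I$ and $E'=\R\delta'$. In Type II put $E=J$ and $E'=\R\delta'+\R c'$. Let $r$ be the rank of $E$, and let $W=(E_\R+E')^\perp$, which we identify with $(E^\perp/E)_\R$. Then
\[L_\R=E'\oplus W\oplus E_\R,\qquad E_\R^\perp=W\oplus E_\R.\]
Let $d_t$ be the isometry acting on the three summands by $t^{-1/r}$, $1$ and $t^{1/r}$. Let $p_s$ be the isometry
\[p_s(\lambda)=\lambda+s(\lambda\cdot\delta)c-s(\lambda\cdot c)\delta-s^2Q(c)(\lambda\cdot\delta)\delta.\]
It acts on $\bD$ by $z\mapsto z+sc$, and it acts trivially on $E_\R$, on $E_\R^\perp/E_\R$ and on $L_\R/E_\R^\perp$. By \eqref{e:period}, the element $g_w=p_sd_t$ satisfies
\begin{equation}\label{e:homog}
g_w\,z(w')=z(s+tw'),\qquad\text{so that}\qquad R(\lambda,z(w))=R(g_w^{-1}\lambda,z(i)).
\end{equation}
For $\mu\in W$, formula \eqref{e:period} also gives
\begin{equation}\label{e:R}
\begin{aligned}
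R(\mu+b\delta,\,z(i))&=\big((\mu\cdot c)^2+b^2\big)/N&&\text{(Type III)},\\
R(\mu+b\delta+b'c,\,z(i))&=b^2+b'^2&&\text{(Type II)}.
\end{aligned}
\end{equation}
Let $de$ be the measure $db$, respectively $db\,db'$, on $E_\R$. It gives $E$ covolume $1$.

\subsection{Lattice sums}

\begin{lemma}\label{l:poisson}
For a Schwartz function $f$ on $L_\R$ and $\beta\in L^\vee/L$,
\[\sum_{\lambda\in\beta+L}f(g_w^{-1}\lambda)=t\sum_{\mu\in\beta_E}\int_{E_\R}f(\mu+e)\,de+O(1).\]
The error is uniform in $w$, and for $f$ in a bounded set of Schwartz functions.
\end{lemma}

\begin{proof}
Let $\widehat f$ be the Fourier transform of $f$ in the variable $E_\R$, and put $\kappa=t^{1/r}$. Write $p_{-s}\lambda=\lambda'+\mu+e_0\in E'\oplus W\oplus E_\R$. By Poisson summation, the coset $\lambda+E$ contributes
\[\sum_{e\in E}f\big(\kappa\lambda'+\mu+\kappa^{-1}(e_0+e)\big)=t\sum_{\xi\in\operatorname{Hom}(E,\Z)}e^{2\pi i\xi(e_0)}\,\widehat f(\kappa\lambda',\mu,\kappa\xi).\]
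The terms with $\lambda'=0$ and $\xi=0$ add up to the main term.

The component $\lambda'$ does not depend on $s$ and lies in a lattice in $E'$. So in every other term $|\lambda'|+|\xi|$ is bounded below, and
\[|\widehat f(\kappa\lambda',\mu,\kappa\xi)|\ll\kappa^{-n-3}\,(1+|\lambda'|+|\mu|+|\xi|)^{-n-3}.\]
The pairs $(\lambda',\mu)$ run through the image under $p_{-s}$ of a fixed lattice coset in $L_\R/E_\R$, and $s$ is bounded. Hence these terms add up to $O(t\kappa^{-n-3})$, which is $O(1)$.
\end{proof}

\begin{corollary}\label{c:log}
There are continuous functions $C_\Delta$ and $G_\Delta$ such that, as $T\to\infty$,
\[\int_{[0,h]\times[1,T]}z^*\theta(\tau)=C_\Delta(\tau)\log T+G_\Delta(\tau)+o(1)\]
locally uniformly in $\tau$.
\end{corollary}

\begin{proof}
Write $z^*\varphi(\lambda)=\phi(\lambda)\,ds\wedge dt$ at the point $w=i$. By \eqref{e:homog} and the equivariance of $\varphi$, we have $z^*\varphi(\lambda)=\phi(g_w^{-1}\lambda)\,t^{-2}ds\wedge dt$ at every $w$. By Proposition \ref{p:theta}, the function $\lambda\mapsto\phi(\sqrt y\,\lambda)q^{-Q(\lambda)}$ is Schwartz. Lemma \ref{l:poisson} then gives $z^*\theta=\big(h^{-1}C_\Delta(\tau)\,t^{-1}+O(t^{-2})\big)ds\wedge dt$ for a continuous $C_\Delta$, and we integrate.
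\end{proof}

\subsection{Growth of the Green functions}
Define $\nu_\Delta(\tau)=\sum_{\beta,m}\nu_{\Delta,\beta,m}(y)\,q^m\fe_\beta$ by
\begin{equation}\label{e:nu}
\nu_{\Delta,\beta,m}(y)=\frac1{4\pi}\int_y^\infty\Bigg(\sum_{\substack{\mu\in\beta_E\\Q(\mu)=-m}}\int_{E_\R}e^{-\pi uR(\mu+e,z(i))}\,de\Bigg)\frac{du}u.
\end{equation}
By \eqref{e:R}, the integral over $E_\R$ equals $1/u$ in Type II and $\sqrt{N/u}\,e^{-\pi u(\mu\cdot c)^2/N}$ in Type III. In the second case, write $\mu=\mu_0+\frac k{2N}c$ with $\mu_0\in(c^\perp)^\vee$ and $k=\mu\cdot c$, and compare with \eqref{e:FN}. We obtain
\begin{equation}\label{e:nu-explicit}
\nu_{\Delta_J}=\frac1{4\pi y}\uparrow_M^L(\Theta_M),\qquad\nu_{\Delta_{I,c}}=\frac12\uparrow_{c^\perp\oplus\Z c}^L(\Theta_{c^\perp}\otimes F_N^-).
\end{equation}

\begin{proposition}\label{p:slope}
For all $\beta$, $m$ and $y$,
\[\lim_{t\to\infty}\frac1{4\pi t}\int_0^h\Xi_{\beta,m}(y,z(s+it))\,ds=h\,\nu_{\Delta,\beta,m}(y).\]
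\end{proposition}

\begin{proof}
We have
\[\frac1t\,\Xi_{\beta,m}(y,z(w))=\int_y^\infty P(u,w)\frac{du}u,\qquad P(u,w)=\frac1t\sum_{\lambda\in L_{\beta,m}}e^{-\pi uR(\lambda,z(w))}.\]
Apply Lemma \ref{l:poisson} to the Gaussian $f(\lambda)=e^{-\pi uR(\lambda,z(i))}e^{-2\pi i(x+iu)Q(\lambda)}$, and take the $m$-th Fourier coefficient in $x$. The vector $\lambda=0$ changes $P$ by at most $1/t$. So $P(u,w)$ tends to the expression in parentheses in \eqref{e:nu} as $t\to\infty$, and $P(y,w)$ is bounded. By dominated convergence, it suffices to prove that $P(u,w)\ll u^{-r/2}$ for $u\geq y$ and large $t$. We split the sum into two parts.

\emph{Vectors with $\lambda\cdot\delta=\lambda\cdot c=0$.} These lie in finitely many cosets of $E$, because $c^\perp$, respectively $M$, is definite. For them, $\lambda\cdot\Omega(z(w))$ equals $\ell(\lambda):=\lambda\cdot(\delta'+z_0)$, which is non-zero by Lemma \ref{l:generic}. By \eqref{e:period}, $R(\lambda,z(w))$ is a fixed positive multiple of $t^{-2/r}|\ell(\lambda)|^2$. The map $\ell$ embeds $E$ in $\C$ as a discrete subgroup of rank $r$. So the number of these $\lambda$ with $|\ell(\lambda)|\leq B$ is $O(B^r)$ for all $B>0$. Their contribution to $P$ is therefore $\ll t^{-1}(ut^{-2/r})^{-r/2}=u^{-r/2}$.

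\emph{All other vectors.} If $\lambda\notin E_\R^\perp$, the $E'$-component of $g_w^{-1}\lambda$ has size $\gg t^{1/r}$. Evaluating the majorant at $z(i)$ on $g_w^{-1}\lambda$ gives $R(\lambda,z(w))+2m\gg t^{2/r}$. If $\lambda\in E_\R^\perp$, we are in Type III and $\lambda\cdot c$ is a non-zero integer, so $R(\lambda,z(w))\geq1/N$ by \eqref{e:homog} and \eqref{e:R}. Thus for large $t$, all these vectors satisfy $R\geq\epsilon$ for a fixed $\epsilon>0$. Their contribution is at most $e^{-\pi\epsilon(u-y)}P(y,w)\ll u^{-r/2}$.
\end{proof}

\section{Modularity of the completed series}

It remains to let $T\to\infty$ in the intersection formula. This produces the modular completion of $\Phi$, from which the statements of the introduction follow.

\begin{theorem}\label{t:completion}
For every $\alpha\in H_2(\XS,\Q)$, the series $\alpha\cdot\Phi$ converges on $\bH$, and
\[\alpha\cdot\Phi+\sum_\Delta(\alpha\cdot\Delta)\,\nu_\Delta\]
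transforms with weight $1+\frac n2$ for $\overline\rho_L$.
\end{theorem}

\begin{proof}
By Corollary \ref{c:log}, there are continuous functions $C$ and $G$ with
\[\int_{A_T}\theta(\tau)=C(\tau)\log T+G(\tau)+o(1),\]
locally uniformly in $\tau$. By Proposition \ref{p:theta}, the left side transforms with weight $1+\frac n2$ for every $T$. Hence so does $C$, and then so does $G$.

Let $C_{\beta,m}(y)$ and $G_{\beta,m}(y)$ be the coefficients of $q^m\fe_\beta$ in their Fourier expansions. Proposition \ref{p:stokes} gives
\[\Psi'(T)=C_{\beta,m}\log T+G_{\beta,m}-\alpha\cdot[Z(\beta,m)]+o(1).\]
Integrating in $T$, we get
\[\Psi(T)/T=C_{\beta,m}(\log T-1)+G_{\beta,m}-\alpha\cdot[Z(\beta,m)]+o(1).\]
On the other hand, $\psi_\Delta$ differs from $\Xi_{\beta,m}$ by $O(\log t)$, and $ha_\Delta=\alpha\cdot\Delta$. So $\Psi(T)/T$ tends to $\sum_\Delta(\alpha\cdot\Delta)\nu_{\Delta,\beta,m}$ by Proposition \ref{p:slope}. It follows that $C_{\beta,m}=0$ and
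\[G_{\beta,m}(y)=\alpha\cdot[Z(\beta,m)]+\sum_\Delta(\alpha\cdot\Delta)\,\nu_{\Delta,\beta,m}(y).\]
Thus $\alpha\cdot\Phi$ is the Fourier series of the continuous function $G-\sum(\alpha\cdot\Delta)\nu_\Delta$ on every horizontal line. Its coefficients are therefore $O(e^{2\pi my})$ for every $y>0$, so it converges to that function.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:precise}]
Pair the series of Theorem \ref{t:precise} with a class $\alpha$, and let $G$ be the function of Theorem \ref{t:completion}. By \eqref{e:nu-explicit}, the pairing equals
\[G-\frac12\sum_{(I,c)}(\alpha\cdot\Delta_{I,c})\uparrow_{c^\perp\oplus\Z c}^L(\Theta_{c^\perp}\otimes F_N)+\frac1{12}\sum_J(\alpha\cdot\Delta_J)\,E_2^*\cdot\uparrow_M^L(\Theta_M).\]
Every term here transforms with weight $1+\frac n2$ for $\overline\rho_L$. The pairing is also a convergent $q$-series with finitely many negative exponents, so it is a weakly holomorphic modular form. As $\alpha$ is arbitrary, Theorem \ref{t:precise} follows. The correction terms are mixed mock modular by definition, which gives Theorem \ref{t:main}.
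\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pic}]
We argue as in \cite[\S4.1]{EGT}. Let $Y\to\XS$ be a smooth projective toroidal compactification for a neat subgroup $\Gamma'$ of finite index and a refinement of $\Sigma$. Under the hypothesis, $\Gamma'$ is an irreducible lattice in a group of real rank $2$, so its abelianization is finite \cite{Ma}. Since $\Gamma'$ surjects onto $\pi_1(Y)$, we have $H^1(Y,\Q)=0$, and $c_1$ is injective on $\Pic(Y)_\Q$. Pullback embeds $\Pic(\XS)_\Q$ in $\Pic(Y)_\Q$, so $c_1$ is injective on $\Pic(\XS)_\Q$ as well.
\end{proof}

\begin{remark}\label{r:example}
The normalizations can be checked on a classical example. Let $L$ be the sum of two hyperbolic planes and $\Gamma$ the image of $\mathrm{SL}_2(\Z)^2$, with $\XS=\mathbb P^1\times\mathbb P^1$ and boundary $\Delta_1+\Delta_2$. Since $\lambda$ and $-\lambda$ are both counted, $Z(0,m)$ is twice the $m$-th Hecke correspondence, and its class is $2\sigma_1(m)(\Delta_1+\Delta_2)$. Also $c_1(\cL)=\frac1{12}(\Delta_1+\Delta_2)$. Hence $\Phi=-\frac1{12}E_2\otimes(\Delta_1+\Delta_2)$, and the series of Theorem \ref{t:precise} is zero. On the cover of principal level $k$, the divisor $\Delta_1+\Delta_2$ pulls back to $k$ times the reduced boundary, so the widths cannot be omitted.
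\end{remark}

\end{document}
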